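\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\Ccal{{\mathcal C}}
\def\Ecal{{\mathcal E}}
\def\Hcal{{\mathcal H}}
\def\Lcal{{\mathcal L}}
\def\Mcal{{\mathcal M}}
\def\Ocal{{\mathcal O}}
\def\Scal{{\mathcal S}}
\newcommand{\cl}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[The Order of a Tautological Class on Moduli of K3]
{The Order of a Tautological Class \\ on Moduli of K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the order of the eighteenth power of the Hodge class in the
integral Chow ring of the moduli of K3 surfaces is bounded independently
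of the degree, and that its prime divisors are exactly the primes up to
$19$. For almost all degrees its prime-to-$6$ part is
$5\cdot7\cdot11\cdot13\cdot17\cdot19$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is a torsion class on the moduli orbifold
$\Mcal_{2d}$ of K3 surfaces of degree $2d$. Let $v$ be the first Chern
class of the Hodge line bundle. Van der Geer and Katsura \cite{GK} showed
that $v^{18}=0$ in the Chow ring with rational coefficients, while
$v^{17}\neq 0$, and they asked for the order of $v^{18}$. We prove an
integral form of their theorem (Theorem \ref{main}): for every $d$ the
order of $v^{18}$ in $CH^{18}(\Mcal_{2d})$ is
$$
2^a\,3^b\,5^c\cdot 7\cdot 11\cdot 13\cdot 17\cdot 19
\qquad\text{with}\quad 5\le a\le 19,\quad 3\le b\le 8,\quad 1\le c\le 3 .
$$
Moreover $c=1$ as soon as $d$ has a prime factor congruent to $\pm2$
modulo $5$, which is the case for a set of $d$ of density one. The upper
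bound holds in every characteristic prime to $2d$. We do not determine $a$
and $b$, nor $c$ for the remaining degrees.

The later work that we know of either uses rational coefficients or concerns
other classes. Petersen \cite{P} proved that all algebraic classes of
codimension $18$ and $19$ vanish in rational cohomology, and Canning, Oprea
and Pandharipande \cite{COP} determined the rational Chow ring for $d=1$.
The integral Picard group is studied in \cite{DFV}. The corresponding
question for abelian varieties asks for the order of $\lambda_g$. This order
was bounded by Ekedahl and van der Geer \cite{EvdG} and has recently been
determined by Bishop and Zeng \cite{BZ}.

As in \cite{BKPS,GK} we start by cutting with a Borcherds product, and as in
\cite{Mau} we prescribe the support of its divisor. The Shimura lift controls
its weight, and this reduces all degrees at once to the class $v^{17}$ on the
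period orbifold of elliptic K3 surfaces. There we use Weierstrass equations,
as in the computations of Chow rings in \cite{CK,CDI}. The period orbifold
differs from the stack of Weierstrass equations by Weyl groups, so that many
relations can be divided by an integer. The divided relations give the exact
exponent at every prime $p\ge5$. The rational vanishing theorem is not used.

\section{The Moduli Spaces $\Mcal_{2d}$ and $Y$}

We work over $\CC$ until the last section. Chow groups of quotient stacks have
integral coefficients and are those of \cite{EG}. For an even lattice $L$ of
signature $(2,n)$ let $\Omega_L$ be a component of its period domain. Let
$\Gamma_L$ be the group of isometries that preserve $\Omega_L$ and act
trivially on $L^\vee/L$. The smooth algebraic stack $[\Omega_L/\Gamma_L]$
carries the tautological line bundle $V$, and we put $v=c_1(V)$. The lattices
$$
II_{2,18}=U^2\oplus E_8(-1)^2,\qquad
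L_{2d}=II_{2,18}\oplus\ZZ u,\quad \langle u,u\rangle=-2d,
$$
define stacks $Y$ and $\Mcal_{2d}$ of dimension $18$ and $19$. We write
$\Omega_{2d}$ and $\Gamma_{2d}$ for the domain and the group of $L_{2d}$. The
stacks of smooth polarized or quasi-polarized K3 surfaces map to $\Mcal_{2d}$,
and $V$ pulls back to their Hodge bundle.

A vector $x\in L_{2d}^\vee$ of negative norm, with stabilizer
$\Gamma_x\subset\Gamma_{2d}$, defines a stack
$Y_x=[(\Omega_{2d}\cap x^\perp)/\Gamma_x]$. It has a finite representable
morphism to $\Mcal_{2d}$.

\begin{lemma}\label{toY}
If $\langle x,x\rangle=-k^2/2d$ for an integer $k\geq1$, then there is a
morphism $Y_x\to Y$ under which $V$ pulls back to $V$.
\end{lemma}

\begin{proof}
Put $K=x^\perp\cap L_{2d}$. The vectors $x$ and $ku/2d$ have the same norm, so
$K\otimes\QQ\cong II_{2,18}\otimes\QQ$ by Witt's theorem. The maximal even
lattices in a rational quadratic space form one genus. A maximal even
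overlattice of $K$ is therefore unimodular, hence isomorphic to $II_{2,18}$.
For $\gamma\in\Gamma_x$ and $y\in L_{2d}^\vee$ we have $\gamma y-y\in K$, and
$L_{2d}^\vee\to K^\vee$ is onto. So $\Gamma_x$ acts trivially on $K^\vee/K$ and
preserves the overlattice.
\end{proof}

Let $\Ecal$ be the stack of Weierstrass K3 surfaces
$$
y^2=x^3+A(t)x+B(t),\qquad A=\sum_{k=0}^8a_kt^k,\quad B=\sum_{k=0}^{12}b_kt^k .
$$
Here $\Delta=4A^3+27B^2=\sum\Delta_kt^k$ is not identically zero, and at no
point of $\PP^1$ do $A$ and $B$ vanish to orders at least $4$ and $6$. The pairs
$(A,B)$ are taken modulo ${\rm Aut}(\PP^1,\Ocal(2))$. The singular points of
such a surface define a root system with Weyl group $W$.

We use the following standard consequence of the Torelli theorem and
simultaneous resolution, cf.\ \cite{BW,AE}. Contracting the fibre components
that miss the section gives a morphism $Y\to\Ecal$ which is an isomorphism on
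coarse spaces. On local charts it is the quotient map
$\CC^{18}\to\CC^{18}/W$, with $W$ acting as a reflection group. The root system
of a nearby surface consists of the roots orthogonal to its period. In
particular $Y\to\Ecal$ is flat, and the surfaces whose root system has rank at
least $r$ form a locus of codimension at least $r$.

\section{The Shimura lift applied to the class $v$}

Put $\kappa=2$ if $d$ has a prime factor congruent to $\pm2$ modulo $5$, and
$\kappa=50$ otherwise. For $k\ge1$ let $Z_k\in CH^1(\Mcal_{2d})$ be the sum of
the push forwards of the $[Y_x]$, where $x$ runs through the
$\Gamma_{2d}$-orbits of vectors of norm $-k^2/2d$ in $L_{2d}+ku/2d$.

\begin{proposition}\label{cut}
There are integers $e_k$, almost all zero, such that
$2\kappa\, v=2\sum e_kZ_k$ in $CH^1(\Mcal_{2d})$.
\end{proposition}

\begin{proof}
Let $M$ be the lattice $\ZZ^3$ with quadratic form $dy_2^2-y_1y_3$. It has
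signature $(2,1)$. Its discriminant form is $r\mapsto r^2/4d$ on $\ZZ/2d$, the
opposite of that of $L_{2d}$. Consider holomorphic modular forms
$F=\sum a(n,r)q^n{\mathfrak e}_r$ of weight $21/2$ for the Weil representation
of $M$. They have a basis with integral coefficients \cite{Mc}. Let $\Hcal$ be
the $\QQ$-vector space of those that have rational coefficients and satisfy
$a(0,r)=0$ for $r\neq0$. We claim that for $F\in\Hcal$
\begin{equation}\label{claim}
a(k^2/4d,k)\in\ZZ\ \text{ for all }k\ge1
\quad\Longrightarrow\quad \kappa\,a(0,0)\in\ZZ .
\end{equation}

By \cite[Theorem 14.3]{B1} the form $F$ lifts to a holomorphic form $G$ of
weight $10$ for $\Gamma_M$. Let $y\in M$ be primitive and isotropic, with
$\langle y,M\rangle=N\ZZ$. On the tube domain $\langle\,\cdot\,,y\rangle=1$ the
constant term of $G$ is
$$
g_0=-\frac{a(0,0)}{20}\,N^9\sum_{\epsilon=1}^NB_{10}(\epsilon/N)
=-\frac{a(0,0)}{264},
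$$
where $B_{10}$ is the Bernoulli polynomial. It does not depend on $y$. The
function $g(\tau)=G(d\tau^2,\tau,1)$ is a modular form of weight $20$ on
$\Gamma_0(d)$, and the same theorem gives
$$
g=g_0+\sum_{n,k\ge1}n^9\,a(k^2/4d,k)\,q^{nk}.
$$
Under the hypothesis of \eqref{claim} its non-constant coefficients are
integers. By \cite[(0.3)]{DRi}, which holds in any level, this implies that
$(s^{20}-1)g_0\in\ZZ_p$ for all primes $p$ and all $s\in\ZZ_p^\times$. Hence
$2^4\cdot3\cdot5^2\cdot11\cdot g_0\in\ZZ$, that is, $50\,a(0,0)\in\ZZ$.

Now let $\ell\equiv\pm2\pmod 5$ be a prime factor of $d$, and suppose that $g_0$
is not $5$-integral. After multiplying $F$ by a power of $5$ we may assume that
$g_0$ has valuation $-1$. Then $h=g-g_0E_4^5$ has a $5$-integral expansion,
because $E_4\equiv1\pmod5$. The matrix
$\gamma=\left(\begin{smallmatrix}1&0\\ d/\ell&1\end{smallmatrix}\right)$ is the
identity modulo the $5$-part of $d$. So $h|\gamma$ also has a $5$-integral
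expansion, by the $q$-expansion principle \cite[VII.3]{DRa}. The primitive
isotropic vector $y=(\ell,1,d/\ell)$ satisfies
$$
\langle (d\tau^2,\tau,1),y\rangle=-\ell\,(d\tau/\ell-1)^2 .
$$
Thus $g|\gamma$ has constant term $\ell^{-10}g_0$, and $h|\gamma$ has constant
term $(\ell^{-10}-1)g_0$. As $\ell^{10}\equiv-1\pmod5$, this is a contradiction.
We have proved \eqref{claim}.

The linear forms $a(k^2/4d,k)$ generate a finitely generated subgroup of the
dual of $\Hcal$. By \eqref{claim} it contains $\kappa\,a(0,0)$. So there are
integers $e_k$ and rational numbers $e'_r$ such that
$$
\kappa\,a(0,0)+\sum_k e_k\,a(k^2/4d,k)+\sum_{r\ne0}e'_r\,a(0,r)=0
$$
for all holomorphic forms of weight $21/2$. By \cite[Theorem 3.1]{B2} there is a
weakly holomorphic form of weight $-17/2$ for the Weil representation of
$L_{2d}$ whose terms with non-positive exponent are
$$
\sum_k e_k\,q^{-k^2/4d}({\mathfrak e}_k+{\mathfrak e}_{-k})+2\kappa\,{\mathfrak e}_0
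+\sum_{r\neq0}e'_r({\mathfrak e}_r+{\mathfrak e}_{-r}).
$$
Multiply it by a common denominator $m$ of the $e'_r$. Its Borcherds product
\cite[Theorem 13.3]{B1} then has weight $m\kappa$ and divisor $m\sum e_kZ_k$.
Since $\Omega_{2d}$ is simply connected, the product has an $m$-th root. This
root is a meromorphic form of weight $\kappa$ with a character of $\Gamma_{2d}$.
The abelianization of $\Gamma_{2d}$ has order $2$ by \cite{GHS2}. So the square
of the root is a rational section of $V^{2\kappa}$ with divisor
$2\sum e_kZ_k$.
\end{proof}

\section{Relations coming from singular fibres}

Let $\Ccal\to\Ecal$ be the universal base curve, so that a point of $\Ccal$ is a
Weierstrass surface with a marked fibre. We place this fibre at $t=0$. Then
$\Ccal$ is the quotient of an open subset of ${\mathbb A}^{22}$ by the
three-dimensional solvable group $G_0\subset{\rm Aut}(\PP^1,\Ocal(2))$ that fixes
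$0$. Put $P=\Ccal\times_\Ecal Y$, with projections $\pi:P\to Y$ and
$\rho:P\to\Ccal$.

Let $\psi$ be the class of the cotangent line at the marked point. Let $\omega$
be the class of the line bundle $\Lcal$ such that $A$ and $B$ are sections of
$\Lcal^4$ and $\Lcal^6$. The canonical bundle formula gives $\omega=v-\psi$, and
$CH^*(BG_0)=\ZZ[v,\psi]$. Where the preceding coefficients vanish, $a_k$, $b_k$
and $\Delta_k$ are sections of line bundles with classes
$$
4\omega+k\psi,\qquad 6\omega+k\psi,\qquad 12\omega+k\psi .
$$

For an integral closed substack $Z\subset\Ccal$ let $w(Z)$ be the order of the
Weyl group of its generic surface. Let $\cl Z\in CH^*(P)$ be the class of its
\emph{reduced} preimage.

\begin{lemma}\label{divide}
{\rm (i)} If a line bundle on $\Ccal$ with class $\xi$ has a rational section on
$Z$ with divisor $\sum m_iZ_i$, then $w(Z)$ divides each $w(Z_i)$ and
$$
\xi\cdot\cl Z=\sum m_i\,\frac{w(Z_i)}{w(Z)}\,\cl{Z_i}.
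$$
{\rm (ii)} If $n$ divides the order of the Weyl group at every point of a closed
substack $Z'\subset\Ccal$, then the map $CH_*(Z')\to CH_*(\Ccal)\to CH_*(P)$ is
$n$ times a homomorphism. In particular it kills the $n$-torsion.
\end{lemma}

\begin{proof}
The coinvariant algebra of $W$ has dimension $|W|$. Hence the flat pull back of
the cycle $Z$ is $w(Z)$ times the reduced preimage. The Weyl group of $Z$ is a
subgroup of that of $Z_i$. Flat pull back commutes with taking divisors, and in
the free group of cycles we may divide by $w(Z)$. This gives (i).

For (ii), replace $\Ccal$ by an algebraic space that is open in a vector bundle
over $\Ccal$ and has a complement of large codimension. Make the same base change
for $P$ and $Z'$. Then $CH_*(Z')$ is given by cycles modulo divisors of functions.
The map $\rho^*/n$ is defined on cycles, and it respects rational equivalence by
the proof of (i).
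\end{proof}

We order ten coefficients $s_0,\dots,s_9$ as in Tate's algorithm, and define
$T_i\subset\Ccal$ by $s_0=\dots=s_{i-1}=0$. Then $T_i$ is irreducible of
codimension $i$, and $T_{10}$ is empty. On $T_i$ the section $s_i$ has class
$\alpha_iv-\beta_i\psi$. We put $c_i=\beta_i/\alpha_i$ and
$m_i=w(T_{i+1})/w(T_i)$. By Bertini the generic surface of $T_i$ is smooth away
from the marked fibre, so the type of that fibre determines $w(T_i)$.
$$
\begin{array}{c|cccccccccc}
i&0&1&2&3&4&5&6&7&8&9\\ \hline
\text{fibre}&I_0&I_0&II&III&IV&I_0^*&I_0^*&IV^*&III^*&II^*\\
s_i&a_0&b_0&b_1&a_1&b_2&a_2&b_3&b_4&a_3&b_5\\
\alpha_i&4&6&6&4&6&4&6&6&4&6\\
\beta_i&4&6&5&3&4&2&3&2&1&1\\
12c_i&12&12&10&9&8&6&6&4&3&2\\
m_i&1&1&2&3&32&1&270&56&240&
\end{array}
$$
With $z_i=\cl{T_i}$, Lemma \ref{divide} gives
\begin{equation}\label{tate}
(\alpha_iv-\beta_i\psi)\,z_i=m_i\,z_{i+1},
\end{equation}
where $z_0=1$ and the right-hand side is $0$ for $i=9$.

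We also need the fibres $I_k$ and $I_k^*$. An \emph{$I_k$-stratum} is an integral
closed substack of $\Ccal$ of codimension $k$ whose generic marked fibre has type
$I_k$. An \emph{$I_k^*$-stratum} is one of codimension $k+5$ with generic marked
fibre $I_k^*$. For $k=0$ these are $T_0$ and $T_5$. Let $\Scal$ be the finite set
consisting of the $T_i$, the $I_k$-strata with $k\le7$ and the $I_k^*$-strata with
$k\le3$. Its only member of codimension greater than $8$ is $T_9$. We call a
member \emph{additive} if its generic marked fibre is additive.

\begin{lemma}\label{strata}
{\rm (i)} Let $Z\in\Scal$ be an $I_k$-stratum. Then $w(Z)=k!$. For $k\ge1$ the
components of the divisor of $a_0$ on $Z$ are additive members of $\Scal$. For
$k\le6$ those of the divisor of $\Delta_k$ are $I_{k+1}$-strata or additive members
of $\Scal$.

{\rm (ii)} Let $Z\in\Scal$ be an $I_k^*$-stratum. Then $w(Z)=2^{k+3}(k+4)!$. For
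$k\ge1$ the divisor of $a_2$ on $Z$ is a multiple of $T_{k+6}$. For $k\le2$ the
components of the divisor of $\Delta_{k+6}$ are $I_{k+1}^*$-strata, $T_7$ or $T_8$.
\end{lemma}

\begin{proof}
We use two consequences of the local form of $Y\to\Ecal$. First, if the generic
marked fibre of a substack is singular and the root system of its generic surface
has rank $r$, then the substack has codimension at least $r+1$. Second, under
specialization the root system of the marked fibre either stays the same or is
contained in one of larger rank. By the first fact the generic surface of $Z$ has
no roots outside the marked fibre, which gives $w(Z)$.

In (i), a component of $a_0=0$ has codimension $k+1$, and its marked fibre is
additive with a root system containing $A_{k-1}$. For $k\le4$ the component lies in
$T_{k+1}$ and so equals it. For $k\ge5$ the root system is of type $D$ or $E$, and
the two facts force its rank to be $k$. So the component is an $I^*_{k-4}$-stratum,
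$T_7$ or $T_8$. An additive component of $\Delta_k=0$ occurs only for $k\geq 1$ and
is a component of $a_0=0$. Any other component has fibre $I_n$ with $n>k$, and
$n=k+1$ by the first fact.

In (ii), a component of either divisor has codimension $k+6$. Its marked fibre has
a root system of type $D$ or $E$ other than $D_{k+4}$, hence of rank $k+5$. For
$k\ge1$ and $a_2=0$ it is of type $E$, since $4a_2^3+27b_3^2=0$ on $Z$.
\end{proof}

\section{The order of $v^{17}$ for elliptic K3 surfaces}

\begin{proposition}\label{elliptic}
The class $v^{17}\in CH^{17}(Y)$ is killed by
$$
N_0=2^{18}\cdot3^8\cdot5\cdot7\cdot11\cdot13\cdot17\cdot19 .
$$
\end{proposition}

The proof takes up this section. It suffices to give it after tensoring with
$\ZZ_p$, for each prime $p$.

Let $\hat P$ be the complement of the diagonal in $P\times_YP$. The first
projection $\hat P\to P$ is an affine line bundle, and we use it to identify
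$CH^*(P)$ with $CH^*(\hat P)$. Exchanging the two points gives a ring involution
$z\mapsto\bar z$. We have $\bar v=v$, and $\bar\psi=-\psi$ because the form
$dt\,dt'/(t-t')^2$ is invariant.

\begin{lemma}\label{top}
We have $2z_9\bar z_9=0$.
\end{lemma}

\begin{proof}
Let $E\subset\hat P$ be the reduced locus where both marked fibres have type
$II^*$. With the two points at $0$ and $\infty$, its surfaces are
$y^2=x^3+a_4t^4x+b_5t^5+b_6t^6+b_7t^7$ with $b_5b_7\neq0$. So $E$ is irreducible
of the expected dimension $2$, and $z_9\bar z_9$ is a multiple of $[E]$. The
quotient $b_7/b_5$ shows that $2\psi=0$ on $E$.

If the two points came together, $A$ and $B$ would vanish to orders $8$ and $10$.
Hence $E$ is closed in $P\times_YP$ and is proper over $P$. The affine bundle
$E\times_P\hat P\to E$ has a tautological section, which makes it a line bundle
with class $\psi$. The class of this section is killed by $2$, and its push forward
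to $\hat P$ is $[E]$.
\end{proof}

\subsection*{The primes $2$ and $3$}
Put $u_{ij}=v^{18-i-j}z_i\bar z_j$ and $\delta_{ij}=\gcd(\beta_i,\beta_j)$.
Eliminating $\psi$ from \eqref{tate} and its conjugate, we find for $i+j\le17$
\begin{equation}\label{rec}
n_{ij}\,u_{ij}=\frac{\beta_jm_i}{\delta_{ij}}\,u_{i+1,j}
+\frac{\beta_im_j}{\delta_{ij}}\,u_{i,j+1},\qquad
n_{ij}=\frac{\alpha_i\beta_j+\alpha_j\beta_i}{\delta_{ij}} .
\end{equation}
Terms with an index $10$ are zero. We also have $u_{ji}=\bar u_{ij}$ and
$2u_{99}=0$. In the table below, an entry $n_{x,y}$ in row $i$ and column $j$ says
that $n_{ij}=n$, and that $u_{ij}$ is killed by $2^x$ at the prime $2$ and by $3^y$
at the prime $3$. Each entry follows by \eqref{rec} from the entries below it and
to its right.
$$
\small\arraycolsep=3pt
\begin{array}{c|lllllllll}
&1&2&3&4&5&6&7&8&9\\ \hline
0&24_{15,8}&44_{12,7}&28_{11,6}&10_{10,7}&12_{14,7}&36_{9,6}&16_{10,6}&20_{8,3}&28_{8,4}\\
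1&12_{12,8}&66_{10,7}&14_{9,6}&30_{8,7}&18_{12,6}&18_{7,5}&24_{6,6}&30_{6,3}&42_{6,4}\\
2&&12_{9,6}&38_{8,5}&54_{7,6}&32_{11,3}&48_{6,3}&42_{3,5}&26_{5,2}&36_{5,3}\\
3&&&8_{4,2}&34_{1,3}&20_{5,2}&10_{3,2}&26_{3,4}&16_{5,2}&22_{4,1}\\
4&&&&12_{2,4}&14_{4,3}&42_{1,3}&18_{1,5}&22_{1,3}&30_{3,2}\\
5&&&&&8_{8,1}&24_{5,1}&10_{2,3}&12_{4,3}&16_{7,1}\\
6&&&&&&12_{2,1}&30_{1,2}&18_{1,2}&24_{3,1}\\
7&&&&&&&12_{2,2}&14_{1,1}&18_{1,2}\\
8&&&&&&&&8_{3,0}&10_{1,0}
\end{array}
$$
Since $u_{1,0}=4v^{17}(v-\psi)$ and $\pi_*\psi=-2$, we have
$\pi_*u_{1,0}=8v^{17}$. This proves the proposition at $2$ and $3$.

\subsection*{A pairing for $p\ge5$}
From now on $p\ge5$ and the coefficients are $\ZZ_p$. As
$\pi_*(v^{17}\psi)=-2v^{17}$, it is enough to show that $v^{17}\psi$ is killed by
$p$, and that it vanishes for $p\geq23$.

Every $Z\in\Scal$ satisfies a relation
$$
v\,\cl Z=c_Z\,\psi\,\cl Z+\sum m_{ZZ'}\cl{Z'},\qquad m_{ZZ'}\in\ZZ_p,
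$$
where the $Z'\in\Scal$ have codimension one more than $Z$. For $T_i$ we take
\eqref{tate}, with $c_Z=c_i$. For the other strata we take the divisor of $a_0$ or
$a_2$ from Lemma \ref{strata}, with $c_Z=1$ or $c_Z=1/2$ respectively.

Let $\Lambda$ be the free $\ZZ_p$-module on $\Scal$. We define an endomorphism
$\theta$ of $\Lambda$, which plays the role of $v/\psi$, a map
$\phi:\Lambda\to CH^9(P)$ and a pairing with values in $CH^{18}(P)$ by
$$
\theta Z=c_ZZ+\sum m_{ZZ'}Z',\qquad
\phi(Z)=\psi^{9-{\rm codim}\,Z}\cl Z,\qquad
\{x,y\}=\phi(x)\,\overline{\phi(y)} .
$$
By construction $v\phi(x)=\psi\phi(\theta x)$ for all $x$, and
$\phi(\theta^iT_0)=v^i\psi^{9-i}$ for $i\le9$.

\begin{lemma}\label{skew}
We have $\{\theta x,y\}+\{x,\theta y\}=0$. If we put
$\mu(f)=-\{f(\theta)T_0,T_0\}$, then $H(v,\psi)=\mu(H(\theta,1))$ for every form
$H$ of degree $18$.
\end{lemma}

\begin{proof}
Let $x\in\Scal$ have codimension $k\le8$, and put $z=\psi^{8-k}\cl x$. Then
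$\phi(x)=\psi z$ and $\phi(\theta x)=vz$. Therefore
$$
\{\theta x,y\}=z\,\overline{v\phi(y)}=z\,\overline{\psi\phi(\theta y)}
=-\{x,\theta y\}.
$$
By symmetry only the case $x=y=T_9$ is left, and there both terms vanish by Lemma
\ref{top}. For $i,j\le9$ we now get
$$
(-1)^{9-j}v^{i+j}\psi^{18-i-j}=\{\theta^iT_0,\theta^jT_0\}
=(-1)^j\{\theta^{i+j}T_0,T_0\},
$$
which is the second assertion.
\end{proof}

\subsection*{The primes $5$ and $7$}
Let $\Lambda'$ be the quotient of $\Lambda$ by the radical of the pairing. The
radical contains $\ker\phi$, and it is stable under $\theta$ by Lemma \ref{skew}.
Define an increasing chain of $\ZZ_p[\theta]$-submodules of $\Lambda'$ by
$$
J_0=0,\qquad J_{r+1}=\sum_{i=0}^9\,\{x: (\theta-c_i)x\in pJ_r\},
$$
and let $J$ be its union. We show that $p\{J_r,J_s\}=0$ by induction on $r+s$.
Suppose that $(\theta-c_i)x\in pJ_{r-1}$ and $(\theta-c_j)y\in pJ_{s-1}$. Then
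$$
(c_i+c_j)\{x,y\}=-\{(\theta-c_i)x,y\}-\{x,(\theta-c_j)y\}=0 .
$$
Since $12(c_i+c_j)$ is a positive integer less than $25$, it is not divisible by
$p^2$. Hence $p\{x,y\}=0$. By Lemma \ref{skew} it now suffices to prove that
$T_0\in J$.

The module $\Lambda'$ is a direct sum of submodules $\Lambda'_c$, $c\in\FF_p$, such
that $\theta-c$ is nilpotent on $\Lambda'_c/p$. The submodule $J$ decomposes
accordingly. We fix $c$, replace all elements by their projections to $\Lambda'_c$,
and prove that $T_i\in J$ by descending induction on $i$.

If $c_i\not\equiv c$, then $\theta-c_i$ is invertible and
$T_i\in m_i\ZZ_p[\theta]T_{i+1}$. So assume that $c_i\equiv c$. If no larger index
has this property, then $(\theta-c_i)T_i=0$. Otherwise let $j$ be the next such
index. Then $(\theta-c_i)T_i\in m_i\cdots m_{j-1}J$. The possible pairs $(i,j)$ are
\begin{align*}
&(0,1),\ (1,9),\ (3,7),\ (4,8),\ (5,6)&&\text{for }p=5,\\
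&(0,1),\ (2,8),\ (3,9),\ (5,6)&&\text{for }p=7.
\end{align*}
The product $m_i\cdots m_{j-1}$ is divisible by $p$ except for $(5,6)$ and $(0,1)$.
In these two cases we use the divisors of the coefficients of $\Delta$ from Lemma
\ref{strata}. The resulting relations have degree at most $9$, so they give elements
of $\ker\phi$ and hold in $\Lambda'$.

Let $i=5$, so that $c=1/2$. Here $T_7=T_8=T_9=0$. Hence the $I_k^*$-strata with
$k\geq1$ are killed by $\theta-1/2$ and lie in $J$. Let $Z$ be an $I_k^*$-stratum
with $k\le2$. By Lemmas \ref{divide} and \ref{strata}, the element
$(12\theta-6+k)Z$ is $2(k+5)$ times a combination of $I^*_{k+1}$-strata. For
$k=p-5$ it therefore lies in $pJ$. The operator $12\theta-6+k$ is invertible for
$k=1,2$, so we can descend to $k=0$. We obtain $(\theta-1/2)T_5\in pJ$, that is,
$T_5\in J$.

Let $i=0$, so that $c=1$. For $p=7$ all additive members of $\Scal$ are zero in
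$\Lambda'_c$, since none of them has $c_Z\equiv1$. For $p=5$ the elements
$T_2,\dots,T_8$ lie in $m_8J=5J$, and the $I_1^*$-strata lie in $\ZZ_5[\theta]T_7$.
In both cases the additive members of codimension at most $p+1$ lie in $pJ$. It
follows that every $I_p$-stratum lies in $J$. Let $Z$ be an $I_k$-stratum with
$k<p$. Modulo $pJ$, the element $(12\theta-12+k)Z$ is $k+1$ times a combination of
$I_{k+1}$-strata. For $k=p-1$ it therefore lies in $pJ$. The operator
$12\theta-12+k$ is invertible for $0<k<p$, so we can again descend to $k=0$. We
obtain $(\theta-1)T_0\in pJ$, that is, $T_0\in J$.

\subsection*{The primes $p\ge13$}
Put $\chi(\theta)=\prod_{i=0}^9(\theta-c_i)$. Then $\chi(\theta)T_0=0$, so by Lemma
\ref{skew} the map $\mu$ factors through
$$
R=\ZZ_p[\theta]/(\chi(\theta),\chi(-\theta)).
$$
For $p\ge11$ the distinct roots of $\chi$ are distinct modulo $p$. The local
factors of $R$ then correspond to the ordered pairs of roots $(c,c')$ such that $p$
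divides $12(c+c')$. For $p\ge23$ there are none, so $R=0$. For $p=13,17,19$ they
come from
$$
13=10+3=9+4,\qquad 17=9+8,\qquad 19=10+9 .
$$
Only simple roots occur here, so $pR=0$.

\subsection*{The prime $11$}
Now $11=9+2=8+3$ gives four factors $\FF_{11}$ of $R$, and $22=12+10$ gives two
more. One of these is
$$
R_1=\ZZ_{11}[\theta]/((\theta-1)^2,\theta+5/6)=\ZZ/121,
$$
in which $\theta-1$ generates $11R_1$. The other is its image under
$\theta\mapsto-\theta$. Since $\mu(f(-\theta))=\overline{\mu(f(\theta))}$, it remains
to show that $\mu(11R_1)=0$.

Let $Z^\circ\subset\Ccal$ be the locus where the marked fibre has type $I_n$ with
$n\ge11$, and let $Z$ be its closure. The open subset $(a_0,b_0)\neq(0,0)$ of
${\mathbb A}^{22}$ has equivariant Chow ring $\ZZ[v,\psi]/(24\omega^2)$. On this
subset the equations $\Delta_0=\dots=\Delta_{10}=0$ are transversal, because
$\partial\Delta_k/\partial b_k=54b_0\ne0$ along their zero locus and $\Delta_k$ does
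not involve the later coefficients. So $[Z]=F(v,\psi)$ for a form $F$ of degree $11$
with
$$
F\equiv\prod_{k=0}^{10}(12\omega+k\psi)\equiv12\cdot10!\,\omega\psi^{10}
\pmod{\omega^2}.
$$
Thus $F(\theta,1)R\supset11R_1$. By Nakayama's lemma $1,\theta,\dots,\theta^5$ span
$R$. In view of Lemma \ref{skew} it is therefore enough to prove that
\begin{equation}\label{eleven}
H(v,\psi)\cdot\rho^*[Z]=0\qquad\text{for every form $H$ of degree }7 .
\end{equation}

Let $D\subset\Ccal$ be the reduced locus where the marked fibre has type $I_n^*$
with $n\ge7$. These are the additive fibres whose root system has rank at least
$11$. Hence $D$ is closed and contains $Z\setminus Z^\circ$. On $Z\cup D$ the order
of the Weyl group is everywhere divisible by $11$. By Lemma \ref{divide}(ii) and the
localization sequence, \eqref{eleven} follows from the two statements
$$
11\,H\cap[Z^\circ]=0\ \text{ in }CH_1(Z^\circ)\otimes\ZZ_{11},\qquad
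CH_1(D)\otimes\ZZ_{11}=0 .
$$
For both we substitute $x+r(t)$ for $x$, with $\deg r\le4$. The cubic becomes
$x^3+f_2x^2+f_4x+f_6$, where $f_i$ is a section of $\Lcal^i$, with $f_2=3r$ and
$f_4=3r^2+A$. We have
$$
-\Delta=f_4^2(f_2^2-4f_4)-f_6(4f_2^3-18f_2f_4+27f_6).
$$

On $Z^\circ$, Hensel's lemma gives a unique $r$ such that $r(0)$ is the double root
of the cubic at $t=0$ and $t^5$ divides $f_4$. It depends algebraically and
equivariantly on $(A,B)$, and $f_2(0)\ne0$. So $f_4$ is a section of a bundle with
Chern roots $4\omega+k\psi$ for $5\le k\le8$. Where $f_4=0$, the polynomial $f_6$ is
non-zero and divisible by $t^{11}$. There it is a nowhere vanishing section of a
bundle with Chern roots $6\omega+11\psi$ and $6\omega+12\psi$. Hence the product of
these six classes kills $[Z^\circ]$. Also $4\omega=0$ on $Z^\circ$, as $a_0\neq0$.
With coefficients in $\ZZ_{11}$ we get $v=\psi$ and $11\psi^6\cap[Z^\circ]=0$, which
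gives the first statement.

On $D$ we apply Hensel's lemma to $(A/t^2,B/t^3)$. It gives a unique $r$ such that
$f_2$ has order exactly $1$, $t^6$ divides $f_4$ and $t^4$ divides $f_6$. The
condition ${\rm ord}\,\Delta\geq13$ then says that $t^{10}$ divides $f_6$. So $D$ is
the quotient by $G_0$ of an open subset of the ten-dimensional space of triples
$(f_2,f_4,f_6)$ divisible by $(t,t^6,t^{10})$. It has dimension $7$, and its Chow
ring is generated by $v$ and $\psi$. The leading coefficient of $f_2$ gives
$2\omega+\psi=0$, that is, $\psi=2v$. The condition $(f_4,f_6)\ne(0,0)$ gives
$8\cdot10\cdot12\cdot14\cdot16\cdot18\,v^6=0$. This proves the second statement, and
completes the proof of Proposition \ref{elliptic}.

\section{The order of $v^{18}$}

\begin{theorem}\label{main}
For every $d\geq1$ the order of $v^{18}$ in $CH^{18}(\Mcal_{2d})$ is
$$
2^a\,3^b\,5^c\cdot 7\cdot 11\cdot 13\cdot 17\cdot 19
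\qquad\text{with}\quad 5\le a\le 19,\quad 3\le b\le 8,\quad 1\le c\le 3 .
$$
If $d$ has a prime factor congruent to $\pm2$ modulo $5$, then $c=1$. If $d$ has no
such factor and is not divisible by $25$, then $c\ge2$. The same statements hold for
every $v^k$ with $k\ge18$, and for its image in $H^{2k}(\Gamma_{2d},\ZZ)$.
\end{theorem}

\begin{proof}
By Lemma \ref{toY} and Proposition \ref{elliptic}, the even integer $N_0$ kills
$v^{17}$ on every $Y_x$ that occurs in one of the divisors $Z_j$. Proposition
\ref{cut} and the projection formula give
$$
\kappa N_0\,v^{18}=N_0\sum_j e_j\,v^{17}Z_j=0 .
$$
This proves all the upper bounds.

For the lower bounds, suppose that $\gamma\in\Gamma_{2d}$ has order $n$, fixes a
point of $\Omega_{2d}$ and acts there on $V$ by a primitive $n$-th root of unity.
Then $v^k$ pulls back to a generator of
$CH^k(B\langle\gamma\rangle)=H^{2k}(\langle\gamma\rangle,\ZZ)=\ZZ/n$. So $n$ divides
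the order of $v^k$. Now consider the following Weierstrass K3 surfaces.
$$
\begin{array}{c|cccccccc}
A&t^6&0&t+t^6&1+t^7&1&t^5&t&t^7\\
B&t&t+t^{10}&0&0&t^{11}&t&t^{10}&t\\ \hline
(i,j)&(2,5)&(2,4)&(3,5)&(0,3)&(0,2)&(2,8)&(3,4)&(2,3)\\
n_{ij}&32&54&20&28&44&26&34&38
\end{array}
$$
The two non-zero coefficients of each are $s_i$ at $0$ and $s_j$ at $\infty$. The
stabilizer of the surface in the diagonal torus thus has character group
$$
(\ZZ v\oplus\ZZ\psi)/(\alpha_iv-\beta_i\psi,\ \alpha_jv+\beta_j\psi).
$$
As $\beta_i$ and $\beta_j$ are coprime, this group is cyclic of order $n_{ij}$ and is
generated by $v$. The action on the cohomology of the minimal resolution gives an
element $\gamma$ as above, of order $n_{ij}$, in
$\Gamma_{II_{2,18}}\subset\Gamma_{2d}$.

Finally, suppose that $d$ has no prime factor congruent to $\pm2$ modulo $5$ and is
not divisible by $25$. Then $5$ is a square modulo $4d$, so $x^2+xy-y^2$ represents
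$d$ primitively. There is a K3 surface with Picard lattice $2(x^2+xy-y^2)$ and an
automorphism of order $25$ that is trivial on this lattice and faithful on the
$2$-form \cite{Ko}. The automorphism fixes a primitive vector of norm $2d$, and so
gives an element $\gamma$ with $n=25$.
\end{proof}

The class $v^{17}$ has infinite order, because $v$ is ample and $\Mcal_{2d}$ contains
complete subvarieties of dimension $17$, see \cite{GK}. So the theorem determines the
ring generated by $v$ away from the small primes.

\begin{corollary}
The class $v^{18}$ vanishes in $CH^{18}(\Mcal_{2d})\otimes\ZZ[1/m]$ if and only if
every prime $p\le19$ divides $m$. If $d$ has a prime factor congruent to $\pm2$
modulo $5$, then the subalgebra of $CH^*(\Mcal_{2d})\otimes\ZZ[1/6]$ generated by $v$
is
$$
\ZZ[1/6][v]\,/\,(5\cdot7\cdot11\cdot13\cdot17\cdot19\;v^{18}).
$$
With $\ZZ[1/30]$ in place of $\ZZ[1/6]$ this holds for all $d$.
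\end{corollary}

\begin{corollary}
Over any algebraically closed field whose characteristic does not divide $2d$, the
integer $\kappa N_0$ kills $v^{18}$ on the moduli stack of K3 surfaces with a
primitive polarization of degree $2d$.
\end{corollary}

\begin{proof}
This stack is a quotient stack and is smooth over $\ZZ[1/2d]$, see \cite{R}. The
relation holds over $\CC$ by pull back from $\Mcal_{2d}$. It then holds over
$\overline\QQ$, since Chow groups inject under extensions of algebraically closed
fields. Now apply the specialization map \cite[20.3]{F}, which commutes with Chern
classes, and extend the ground field.
\end{proof}

Van der Geer and Katsura also asked for a boundary cycle that represents $v^{18}$ on
the Baily--Borel compactification $\Mcal^*$. With rational coefficients this can be
read off from known results. By Ma \cite{Ma} any two boundary curves are proportional
in $CH_1(\Mcal^*)\otimes\QQ$. Let $C$ be the curve defined by an isotropic plane in
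$U^2$. Its normalization is the $j$-line, on which $v$ has degree $1/12$. The degree
of $v^{19}$ is twice the Hirzebruch--Mumford volume of $\Gamma_{2d}$, which is
computed in \cite{GHS1}. Comparing degrees gives
$$
v^{18}\cap[\Mcal^*]=24\,{\rm vol}_{HM}(\Gamma_{2d})\,[C].
$$

\begin{thebibliography}{BKPS}

\bibitem[AE]{AE} V.\ Alexeev, P.\ Engel: On lattice-polarized K3 surfaces.
arXiv:2505.22557.

\bibitem[BZ]{BZ} E.\ Bishop, M.\ R.\ Zeng: The order of the top Hodge class on
${\mathcal A}_g$ and ${\mathcal M}_g$. arXiv:2612.39762.

\bibitem[B1]{B1} R.\ Borcherds: Automorphic forms with singularities on
Grassmannians. Invent.\ Math.\ 132 (1998), 491--562.

\bibitem[B2]{B2} R.\ Borcherds: The Gross--Kohnen--Zagier theorem in higher
dimensions. Duke Math.\ J.\ 97 (1999), 219--233.

\bibitem[BKPS]{BKPS} R.\ Borcherds, L.\ Katzarkov, T.\ Pantev,
N.\ Shepherd-Barron: Families of K3 surfaces. J.\ Algebraic Geom.\ 7 (1998),
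183--193.

\bibitem[BW]{BW} D.\ Burns, J.\ Wahl: Local contributions to global deformations
of surfaces. Invent.\ Math.\ 26 (1974), 67--88.

\bibitem[CDI]{CDI} S.\ Canning, A.\ Di Lorenzo, G.\ Inchiostro: The integral Chow
rings of moduli of Weierstrass fibrations. arXiv:2204.05524.

\bibitem[CK]{CK} S.\ Canning, B.\ Kong: The Chow rings of moduli spaces of
elliptic surfaces over $\PP^1$. arXiv:2110.04928.

\bibitem[COP]{COP} S.\ Canning, D.\ Oprea, R.\ Pandharipande: The Chow ring of the
moduli space of degree $2$ quasi-polarized K3 surfaces. arXiv:2307.09284.

\bibitem[DRa]{DRa} P.\ Deligne, M.\ Rapoport: Les sch\'emas de modules de courbes
elliptiques. Lecture Notes in Math.\ 349 (1973), 143--316.

\bibitem[DRi]{DRi} P.\ Deligne, K.\ Ribet: Values of abelian $L$-functions at
negative integers over totally real fields. Invent.\ Math.\ 59 (1980), 227--286.

\bibitem[DFV]{DFV} A.\ Di Lorenzo, R.\ Fringuelli, A.\ Vistoli: Integral Picard
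group of moduli of polarized K3 surfaces. arXiv:2305.07574.

\bibitem[EG]{EG} D.\ Edidin, W.\ Graham: Equivariant intersection theory.
Invent.\ Math.\ 131 (1998), 595--634.

\bibitem[EvdG]{EvdG} T.\ Ekedahl, G.\ van der Geer: The order of the top Chern
class of the Hodge bundle on the moduli space of abelian varieties. Acta Math.\ 192
(2004), 95--109.

\bibitem[F]{F} W.\ Fulton: Intersection Theory. Second edition, Springer, 1998.

\bibitem[GK]{GK} G.\ van der Geer, T.\ Katsura: Note on tautological classes of
moduli of K3 surfaces. arXiv:math/0505211.

\bibitem[GHS1]{GHS1} V.\ Gritsenko, K.\ Hulek, G.\ K.\ Sankaran: The
Hirzebruch--Mumford volume for the orthogonal group and applications.
arXiv:math/0512595.

\bibitem[GHS2]{GHS2} V.\ Gritsenko, K.\ Hulek, G.\ K.\ Sankaran: Abelianisation of
orthogonal groups and the fundamental group of modular varieties. arXiv:0810.1614.

\bibitem[Ko]{Ko} S.\ Kond\=o: Automorphisms of algebraic K3 surfaces which act
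trivially on Picard groups. J.\ Math.\ Soc.\ Japan 44 (1992), 75--98.

\bibitem[Ma]{Ma} S.\ Ma: Rational equivalence of cusps. arXiv:1902.08381.

\bibitem[Mau]{Mau} D.\ Maulik: Supersingular K3 surfaces for large primes.
Duke Math.\ J.\ 163 (2014), 2357--2425.

\bibitem[Mc]{Mc} W.\ McGraw: The rationality of vector valued modular forms
associated with the Weil representation. Math.\ Ann.\ 326 (2003), 105--122.

\bibitem[P]{P} D.\ Petersen: A vanishing result for tautological classes on the
moduli of K3 surfaces. Amer.\ J.\ Math.\ 141 (2019), 733--736.

\bibitem[R]{R} J.\ Rizov: Moduli stacks of polarized K3 surfaces in mixed
characteristic. Serdica Math.\ J.\ 32 (2006), 131--178.

\end{thebibliography}

\end{document}
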